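\documentclass[reprint,amsmath,amssymb,aps,prb,nofootinbib]{revtex4-2}
\usepackage{booktabs}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kk}{\hat{k}}
\newcommand{\eF}{\varepsilon_{\rm F}}
\newcommand{\head}[1]{\medskip\textbf{\textit{#1}}}

\begin{document}

\title{Exact Floquet theory of quantized light-matter interaction:
finite photon numbers, convergent corrections, and entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Floquet theory is known to describe matter in a quantized field when the
photon number $n_0$ tends to infinity at fixed drive amplitude. Here we show
that the correspondence has an exact form at finite $n_0$. For any
finite-level system linearly coupled to one mode, a non-unitary phase
representation turns the Hamiltonian into the semiclassical Floquet operator
plus a single term proportional to $1/n_0$. This operator gives the energies,
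mean energies, Anandan phases, photon statistics, and entanglement of the
quantum eigenstates exactly, at any coupling. Above an explicit energy it has
no additional eigenvalues. We then prove that the expansion in $1/n_0$ about
Floquet theory converges, with an explicit radius and remainder. The same
radius applies in the dipole and Coulomb gauges, and individual levels remain
analytic in $1/n_0$ at quasienergy crossings. The leading corrections follow
in closed form from semiclassical data. Floquet theory is thus the first term
of a convergent series whose sum is the quantum result.
\end{abstract}

\maketitle

\head{Introduction.}
Light acting on a few-level system can be treated as a periodic drive or as a
quantized mode. The first choice leads to quasienergies and Floquet modes
\cite{Shirley,Sambe}, the working tools of coherent control. The second leads
to dressed states, in which light and matter are entangled. Since Shirley's
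work, the former has been understood as an approximation to the latter for
intense fields. It is then natural to ask what remains of Floquet theory in a
cavity that holds a finite, possibly small, number of photons.

The intense-field limit can be taken in a phase representation of the mode
\cite{BB,Guerin} or after displacing the field \cite{Irish}. In the second
setting, lowest-order quantum corrections to the dynamics and their scaling
have been studied \cite{Twyeffort,Coleman}. The work closest to ours is that
of P\'erez-Gonz\'alez, Kohler, and Benito \cite{PKB}. They extended the
correspondence from spectra to mean energies, geometric phases, and
entanglement, in both gauges. Their derivation takes $n_0\to\infty$ and
replaces the matrix elements $\sqrt n$ by $\sqrt{n_0}$. At finite $n_0$ their
evidence is numerical, with good agreement for some parameters already at
$n_0=4$. To our knowledge, neither an exact version of this correspondence nor
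the convergence of an expansion about it has been established.

A separate line of work treats the quantum Rabi model in the Bargmann
representation \cite{Bargmann}. It has produced exact spectral functions
\cite{Schweber,Braak,Batchelor} and, for the unbiased two-level model, a
quantization condition on a monodromy matrix \cite{Cunha}. Large eigenvalues
at fixed coupling are also known asymptotically \cite{BZ}. These results do
not relate the quantum eigenstates to Floquet modes.

In this work, we use the Bargmann representation on a circle as the phase
representation. The square roots then disappear without approximation, and the
quantum problem becomes a non-Hermitian Floquet problem that is linear in
$1/n_0$. We prove that this problem reproduces the quantum levels and their
state properties exactly. We also prove that its perturbation series
converges, and we bound the remainder at every order. The relations of
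Ref.~\cite{PKB} are the zeroth-order terms of these series. All results are
analytical, with proofs in the End Matter and the Supplemental Material (SM).

\head{Quantum and semiclassical Hamiltonians.}
We set $\hbar$ and the mode frequency to one and consider the dipole-gauge
Hamiltonian
\begin{equation}
H=a^\dagger a+M+g(a+a^\dagger)Z+g^2Z^2 .
\label{eq:H}
\end{equation}
The matter Hamiltonian $M$ and the dipole operator $Z$ are arbitrary Hermitian
$d\times d$ matrices, with $\|Z\|\le1$ and $g>0$. This covers biased qubits,
multilevel atoms, and finite Dicke models. A phase rotation of $a$ gives the
form used in Ref.~\cite{PKB}. Following that work, we assign to an eigenstate
of energy $E$ a mean energy and an Anandan phase,
\begin{equation}
\overline E=E-\langle a^\dagger a\rangle,\qquad
\gamma^{\rm Q}=2\pi\left(n_0-\langle a^\dagger a\rangle\right),
\end{equation}
where the integer $n_0$ is a reference photon number.

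The semiclassical counterpart is $h(\theta)=M+AZ\cos\theta$, with Floquet
operator
\begin{equation}
K_0=h(\theta)+\kk,\qquad \kk=-i\partial_\theta .
\end{equation}
It is self-adjoint on the Sambe space of $2\pi$-periodic spinors, whose inner
product includes the average over $\theta$. Its eigenvalues are the
quasienergies $\eF$, and its eigenfunctions are the Floquet modes $\Phi$. The
mean energy is $\overline H=\langle h\rangle$, and the Anandan phase \cite{AA}
is $\gamma^{\rm F}=2\pi(\overline H-\eF)$. We write $\tr$ for the matter trace
and $\Tr$ for the trace over Sambe space.

\head{Exact quantum-to-Floquet mapping.}
The usual phase representation sends the Fock state $|n_0+k\rangle$ to
$e^{ik\theta}$. We include a weight,
\begin{equation}
T|n_0+k\rangle=t_ke^{ik\theta},\qquad
t_k=\sqrt{\frac{n_0^k\,n_0!}{(n_0+k)!}} ,
\label{eq:T}
\end{equation}
for $k\ge-n_0$. The map $T$ is bounded and injective, and
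\begin{equation}
Ta^\dagger=\sqrt{n_0}\,e^{i\theta}T,\qquad
Ta=\frac{e^{-i\theta}}{\sqrt{n_0}}\,(n_0+\kk)T .
\end{equation}
Trading square roots for non-Hermiticity in this way is familiar from Dyson's
theory of spin waves \cite{Dyson}. With $A=2g\sqrt{n_0}$ and $\lambda=1/n_0$,
we obtain $T(H-n_0)=K(\lambda)T$, where
\begin{equation}
K(\lambda)=K_0+\lambda V,\quad
V=\frac A2Ze^{-i\theta}\kk+\frac{A^2}{4}Z^2 .
\label{eq:K}
\end{equation}
No term has been dropped.

Sambe space also contains the harmonics $k<-n_0$, which would describe
negative photon numbers. They could produce unphysical eigenvalues. We show in
Appendix~\ref{app:exact} that this cannot happen above the energy
\begin{equation}
E_*=\|M\|+g^2-1 .
\end{equation}
For an eigenvalue $\varepsilon$ of $K$, let $P$ be its spectral (Riesz)
projector, with $d\times d$ blocks $P_{kl}$ between harmonics. Let $\Pi$ be the
eigenprojector of $H$ at $E=n_0+\varepsilon$, with blocks $\Pi_{nn'}$ between
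Fock states.

\smallskip
\textit{Result 1.} Let $g>0$ be arbitrary and $n_0>g^2$. Then $K=K(1/n_0)$ has
discrete spectrum, with the following properties.

(i) $T$ maps the eigenstates of $H$ at $E$ bijectively onto those
eigenfunctions of $K$ at $E-n_0$ that have no harmonics below $-n_0$.
Moreover,
\begin{equation}
P_{kl}=\frac{t_k}{t_l}\,\Pi_{n_0+k,\,n_0+l},\qquad k,l\ge-n_0 .
\label{eq:blocks}
\end{equation}

(ii) Every eigenvalue of $K$ with $n_0+\operatorname{Re}\varepsilon>E_*$ is
real and has no Jordan blocks. It has the same multiplicity as the level
$n_0+\varepsilon$ of $H$, and $P_{kl}=0$ for $k<-n_0$.

\smallskip
The weights cancel in Eq.~\eqref{eq:blocks} for $k=l$. Every observable that
is diagonal in the photon number therefore has an exact Floquet expression, as
summarized in Table~\ref{tab}. For example, a nondegenerate level above $E_*$
has $P=|u\rangle\langle\tilde u|$ in terms of right and left Floquet modes, and
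\begin{equation}
\gamma^{\rm Q}=\int_0^{2\pi}d\theta\;\tilde u^\dagger(\theta)\,
i\partial_\theta u(\theta).
\end{equation}
This is a biorthogonal geometric phase of the type introduced by Garrison and
Wright \cite{GW}.

\begin{table}
\caption{Exact correspondence for a nondegenerate level above $E_*$. The last
column is the limit identified in Ref.~\cite{PKB}. The probability of $n$
photons is $p_n$, and $\rho$ is the reduced state of the matter.}
\label{tab}
\begin{tabular}{lll}
\toprule
Quantum & Exact at finite $n_0$ & $n_0\to\infty$\\
\midrule
$E-n_0$ & $\varepsilon$ & Quasienergy\\
$\gamma^{\rm Q}$ & $-2\pi\Tr(\kk P)$ & Anandan phase\\
$\overline E$ & $\varepsilon-\Tr(\kk P)$ & Mean energy\\
$p_{n_0+k}$ & $\tr P_{kk}$ & Harmonic weight\\
$\rho$ & $\sum_kP_{kk}$ & Period-averaged state\\
$\tr\rho^2$ & $\tr[(\sum_kP_{kk})^2]$ & Sambe purity\\
\bottomrule
\end{tabular}
\end{table}

\head{Connection to the one-period propagator.}
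Since $K$ is of first order in $\partial_\theta$, its eigenvalue equation is a
time-dependent Schr\"odinger equation. Let $w=re^{i\theta}$ with $r=A/2$. Then
$Ku=\varepsilon u$ is equivalent to $i\partial_\theta\chi=h_E\chi$ for
$\chi=e^{-i\varepsilon\theta}u$, where
\begin{equation}
h_E(\theta)=wZ+\Big(1+\frac{g^2Z}{w}\Big)^{-1}\Big(M+\frac{g^2EZ}{w}\Big).
\label{eq:hE}
\end{equation}
Changing $r$ within $r>g^2$ only conjugates the one-period propagator $U_E$ of
$h_E$. By Result~1, the quantum levels above $E_*$ are precisely the roots of
the $d\times d$ determinant
\begin{equation}
\det\left(U_E-e^{-2\pi iE}\right)=0 .
\label{eq:det}
\end{equation}

For a qubit, with $Z=\sigma_z$ and
$M=(\Delta_x\sigma_x+\Delta_z\sigma_z)/2$, this becomes
(SM~\ref{sm:qubit})
\begin{equation}
\cos2\pi E=F\!\left(g^2(E+\tfrac12),\,g^4\right).
\label{eq:F}
\end{equation}
Here $F$ is entire in both arguments, and $F(A^2/4,0)=\cos2\pi\eF$ is the
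semiclassical Floquet discriminant. Once the amplitude is evaluated at
$2g\sqrt{E+1/2}$, field quantization enters only through $g^4$. For
$\Delta_z=0$, Eq.~\eqref{eq:det} is the monodromy condition that
Ref.~\cite{Cunha} deduced from analyticity of the wave function. Result~1 adds
its sufficiency above $E_*$ and its extension to all $M$ and $Z$.

\head{Convergence of the semiclassical expansion.}
We now fix $A>0$ and treat $\lambda$ as a complex variable. The perturbation
$V$ is unbounded. However, it can be traded for a bounded one that is
proportional to $M$, which gives the following estimate
(Appendix~\ref{app:conv}).

\smallskip
\textit{Result 2.} Let $\Gamma$ be a circle of radius $R$, centered on the real
axis and contained in the closed unit disk. Suppose that it encloses $m$
quasienergies, counted with multiplicity, and stays a distance at least
$\delta>0$ from all quasienergies. Define
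\begin{equation}
n_*=A(A+6)\max\left\{\frac{\|M\|}{\delta},\frac12\right\}.
\label{eq:nstar}
\end{equation}
For $|\lambda|\le1/n_*$, no eigenvalue of $K(\lambda)$ lies on $\Gamma$. The
projector $P(\lambda)$ onto the enclosed spectrum is analytic, has rank $m$,
and obeys $\|P(\lambda)\|\le4R/\delta$.

\smallskip
Take an integer $n_0>\max\{n_*,\|M\|+g^2\}$. Results~1 and 2 together show that
$H$ has exactly $m$ levels with $E-n_0$ inside $\Gamma$. Their characteristic
polynomial and their summed density matrices are convergent power series in
$1/n_0$.

For a simple quasienergy in $[-1/2,1/2]$, at distance $G$ from the rest, we can
take $R=\delta=G/2$. Each quantum quantity $X$ in Table~\ref{tab} then obeys,
for every $p\ge0$,
\begin{equation}
\bigg|X-\sum_{j=0}^{p}\frac{X^{(j)}}{n_0^{\,j}}\bigg|
\le C_X\frac{(n_*/n_0)^{p+1}}{1-n_*/n_0},
\label{eq:remainder}
\end{equation}
where $X^{(0)}$ is the Floquet value. The constants are $C_X=G/2$ for the
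energy and $C_X=5(\|M\|+A+2)$ for $\overline E$ and $\gamma^{\rm Q}/2\pi$. They
are $C_X=4$ for $\rho$ in trace norm and for the photon distribution in
$\ell^1$ norm, and $C_X=16$ for the purity.

In terms of the coupling, $n_0>n_*$ reads
\begin{equation}
4g\Big(g+\frac{3}{\sqrt{n_0}}\Big)
\max\Big\{\frac{\|M\|}{\delta},\frac12\Big\}<1 .
\label{eq:gcond}
\end{equation}
This can hold for a few photons, in line with the numerical observations of
Ref.~\cite{PKB}. It can also hold at arbitrarily large drive amplitude. Indeed,
there is always a circle that encloses the whole zone $[-1/2,1/2]$ with
$\delta=1/(4d+4)$. Below a coupling that depends only on $d$ and $\|M\|$, the
expansion for such a group of levels converges for \emph{every}
$n_0>\|M\|+g^2$, with no gap assumption. The radius of convergence is in
general finite. For a weakly driven resonant qubit, Eq.~\eqref{eq:nstar} gives
it to within a factor that tends to six (SM~\ref{sm:radius}).

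Degenerate quasienergies need further care, because a non-Hermitian
perturbation can split them with fractional powers of $\lambda$. This does not
occur here (SM~\ref{sm:cross}).

\smallskip
\textit{Result 3.} Every eigenvalue of $K(\lambda)$ that emerges from a
quasienergy of any multiplicity is analytic at $\lambda=0$, and so is its
projector.

\smallskip
Individual quantum levels thus have convergent expansions at crossings as well.
In that case our explicit radius applies to the group, and not to each member.

\head{Leading quantum corrections.}
Between Floquet modes of the same quasienergy, $V$ has the same matrix elements
as the Hermitian drive (SM~\ref{sm:first})
\begin{equation}
v(\theta)=\frac A4\Big[\big((2\eF+1)Z-\{Z,M\}\big)\cos\theta
-AZ^2\cos2\theta\Big].
\label{eq:v}
\end{equation}
Hence $E=n_0+\eF+\langle v\rangle/n_0+O(n_0^{-2})$. To this order, field
quantization shifts the levels like an extra classical drive that contains a
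second harmonic. At a crossing, the limits of the quantum eigenstates
diagonalize $v$ in the degenerate subspace.

For a nondegenerate qubit level, only the first term of $v$ contributes. The
coefficients of $1/n_0$ are
\begin{subequations}
\label{eq:qubitfirst}
\begin{align}
\varepsilon^{(1)}&=\frac A4(2\eF+1)\,\partial_A\eF,\label{eq:e1}\\
\overline E^{(1)}&=\frac A4\left[(2\eF+1)\,\partial_A\overline H
+2\overline H\,\partial_A\eF-A\right],\label{eq:E1}
\end{align}
\end{subequations}
and $\gamma^{(1)}=2\pi(\overline E^{(1)}-\varepsilon^{(1)})$.

\head{The role of gauge choice.}
The Coulomb-gauge Hamiltonian is
$U_{\rm g}HU_{\rm g}^\dagger=a^\dagger a+U_{\rm g}MU_{\rm g}^\dagger$, with
$U_{\rm g}=\exp[g(a^\dagger-a)Z]$ \cite{DiStefano,PKB}. The energies are
unchanged, while the state properties are not. Since
$U_{\rm g}^\dagger a^\dagger aU_{\rm g}=H-M$, the Coulomb-gauge mean energy is
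$\tr(M\rho)$, with $\rho$ taken in the dipole gauge. This mean energy and the
associated Anandan phase therefore have convergent expansions in the range
found above. In SM~\ref{sm:gauge} we prove the same for the Coulomb-gauge
reduced state. Its zeroth order is that of the rotating-frame mode
$e^{iAZ\sin\theta}\Phi$.

The semiclassical Anandan phases in the two frames differ by
$2\pi A\langle Z\cos\theta\rangle=2\pi A\,\partial_A\eF$. For a qubit,
Eq.~\eqref{eq:e1} can then be written as
\begin{equation}
\varepsilon^{(1)}=\frac{2\eF+1}{8\pi}
\left(\gamma^{\rm F}_{\rm D}-\gamma^{\rm F}_{\rm C}\right).
\end{equation}
The gauge dependence of the geometric phase thus fixes the leading correction
to a gauge-invariant energy.

\head{Light-matter entanglement.}
Reference~\cite{PKB} identified the large-$n_0$ limit of the purity
$\mathcal P^{\rm Q}=\tr\rho^2$ with the purity $\mathcal P^{\rm F}$ of a Floquet
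mode traced over its harmonics. Table~\ref{tab} gives the exact form of this
statement, and Eq.~\eqref{eq:remainder} bounds the difference between the two.
For a nondegenerate qubit level in the dipole gauge, we find
\begin{align}
\mathcal P^{\rm Q}=\mathcal P^{\rm F}+\frac{A}{4n_0}\big[&(2\eF+1)\,
\partial_A\mathcal P^{\rm F}\nonumber\\
&+(4\mathcal P^{\rm F}-2)\,\partial_A\eF\big]+O(n_0^{-2}).
\label{eq:purity}
\end{align}
The correction vanishes where $\mathcal P^{\rm F}$ attains its minimum $1/2$.
Maximal entanglement in the semiclassical limit therefore persists in the
quantum purity up to terms of order $1/n_0^2$.

\head{Conclusions.}
We have shown that a finite-level system linearly coupled to a quantized mode
is described exactly by a Floquet operator, at any coupling. This operator
differs from the semiclassical one by a single term of order $1/n_0$, and the
resulting expansion converges under an explicit condition. Dressed energies,
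geometric phases, photon statistics, and entanglement can then be computed from
Floquet data to any prescribed accuracy. Our proofs use one mode, linear
coupling, and a finite number of matter levels. Extensions to several modes and
to lossy cavities remain open.

\appendix
\section*{END MATTER}

\section{Proof of the exact mapping}
\label{app:exact}

\subsection{Bargmann representation on a circle}
Let $\mu=g^2$. We allow any radius $r>\mu$, as needed in SM~\ref{sm:cross}, and
regard periodic spinors as functions of $w=re^{i\theta}$. Define
\begin{equation}
K=(w+\mu Z)(\partial_w+Z)+\frac{\mu n_0}{w}Z+M
\label{eq:Kw}
\end{equation}
on the periodic Sobolev space $H^1$. Its nonzero blocks are
\begin{gather}
K_{kk}=k+M+\mu Z^2,\qquad K_{k,k-1}=rZ,\nonumber\\
K_{k,k+1}=(\mu/r)(n_0+k+1)Z .
\label{eq:Kblocks}
\end{gather}
For a state $\varphi=\sum_n\varphi_n|n\rangle$, define
\begin{equation}
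(T\varphi)(w)=\sqrt{n_0!}\,\sum_{n\ge0}
\frac{\varphi_n}{\sqrt{n!}}\Big(\frac wg\Big)^{n-n_0}.
\label{eq:Tw}
\end{equation}
At $r=g\sqrt{n_0}$ these are Eqs.~\eqref{eq:K} and \eqref{eq:T}. The series
converges for all $w\ne0$, so $T\varphi\in H^1$. Comparing coefficients gives
$KT=T(H-n_0)$ on the domain of $a^\dagger a$, on which $H$ is self-adjoint. In
particular, $T$ maps eigenstates to eigenfunctions with no harmonics below
$-n_0$.

Conversely, let $Ku=\varepsilon u$, and set $f=w^{n_0}u$ and
$E=n_0+\varepsilon$. Then
\begin{equation}
(w+\mu Z)(f'+Zf)+Mf=Ef .
\label{eq:ode}
\end{equation}
This linear equation is regular for $|w|>\mu$. Since $f$ is single-valued on
the circle, it extends to that region as a Laurent series
$f=\sum_{n\in\mathbb Z}f_nw^n$. Its coefficients obey
\begin{equation}
(n+M+\mu Z^2-E)f_n+Zf_{n-1}+\mu(n+1)Zf_{n+1}=0 .
\label{eq:rec}
\end{equation}

Suppose that $f_n=0$ for $n<0$, so that $f$ is entire. For $|w|\ge r$,
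Eq.~\eqref{eq:ode} gives $\|f'\|\le c\|f\|$ with a constant $c>0$. Hence
$\|f(w)\|\le Ce^{c|w|}$, and Cauchy's estimate yields
$\|f_n\|\le C(ce/n)^n$. The amplitudes
$\varphi_n\propto g^n\sqrt{n!}\,f_n$ then decay faster than any exponential.
Thus $u=T\varphi$ for an eigenstate $\varphi$ of $H$. This proves the
bijection in (i).

\subsection{Absence of negative photon numbers}
At $n=-1$, the last term of Eq.~\eqref{eq:rec} vanishes. The equations with
$n<0$ therefore form a closed set. Writing $f_{-j-1}=g^j\sqrt{j!}\,x_j$ for
$j\ge0$, they read
\begin{align}
&(M+\mu Z^2-j-1-E)x_j\nonumber\\
&\qquad+gZ\big(\sqrt{j+1}\,x_{j+1}-\sqrt j\,x_{j-1}\big)=0 .
\label{eq:ghost}
\end{align}
Cauchy's estimate on $|w|=r$ gives $\|x_j\|\le C(r/g)^j/\sqrt{j!}$. We may
therefore multiply by $x_j^\dagger$ and sum over $j$. The second line
contributes a purely imaginary number, so
\begin{equation}
\sum_{j\ge0}x_j^\dagger(M+\mu Z^2-j-1-\operatorname{Re}E)x_j=0 .
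\end{equation}
Each matrix in this sum is at most $E_*-\operatorname{Re}E$. If
$\operatorname{Re}E>E_*$, all $x_j$ vanish. Then $u$ comes from an eigenstate
of $H$, and $E$ is real.

To exclude Jordan blocks above $E_*$, suppose that
$(K-\varepsilon)u=T\psi$, where $\psi\ne0$ is an eigenstate at $E$. This adds
to Eq.~\eqref{eq:ode} an entire source of exponential type.
Equation~\eqref{eq:ghost} is unchanged, so $f$ is again entire and of
exponential type. Hence $u=T\varphi$ with $(H-E)\varphi=\psi$. It follows that
$\|\psi\|^2=\langle\psi|(H-E)\varphi\rangle=0$, a contradiction.

\subsection{Spectral projectors}
The operator $K-\zeta$ is of first order, with an invertible leading
coefficient. By variation of constants, it has a bounded inverse from $L^2$ to
$H^1$ unless the homogeneous equation has a periodic solution. The exceptions
are the zeros of the entire function in Eq.~\eqref{eq:det}, with
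$E=n_0+\zeta$. This function is not identically zero, because non-real $\zeta$
with large real part are not eigenvalues. Thus $K$ has compact resolvent and
discrete spectrum.

The intertwining relation gives
$(K-\zeta)^{-1}T=T(H-n_0-\zeta)^{-1}$. Integrating around $\varepsilon$ yields
$PT=T\Pi$, whose blocks are Eq.~\eqref{eq:blocks}. Above $E_*$, the range of
$P$ consists of eigenfunctions in the range of $T$. Therefore $P_{kl}=0$ for
$k<-n_0$, which completes the proof of Result~1.

\section{Proof of convergence}
\label{app:conv}

\subsection{Reduction to a bounded perturbation}
Let $\lambda$ be complex and $J(\theta)=1+(\lambda A/2)Ze^{-i\theta}$, so that
\begin{equation}
K(\lambda)=J\kk+M+AZ\cos\theta+\lambda A^2Z^2/4 .
\label{eq:KJ}
\end{equation}
For $s=|\lambda|A/2<1$, the power series of the logarithm defines the periodic
matrix
\begin{equation}
Y(\theta)=\lambda^{-1}(\log J-J+1)+\zeta\log J .
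\end{equation}
It is analytic in $\lambda$, vanishes at $\lambda=0$, and commutes with $Z$. We
claim that
\begin{align}
K(\lambda)-\zeta&=Je^{Y}(K_0-\zeta+W)e^{-Y},\label{eq:fact}\\
W&=J^{-1}e^{-Y}Me^{Y}-M .\nonumber
\end{align}
The terms containing $M$ agree by the definition of $W$. For the others, we use
$e^Y\kk e^{-Y}=\kk+i\partial_\theta Y$ and $\partial_\theta J=-i(J-1)$, which
give
\begin{equation}
iJ\partial_\theta Y=\zeta(J-1)-\lambda^{-1}(J-1)^2 .
\end{equation}
Consequently,
\begin{align}
&Je^Y(\kk+AZ\cos\theta-\zeta)e^{-Y}=J\kk-\zeta+AZ\cos\theta\nonumber\\
&\qquad+(J-1)\left[AZ\cos\theta-\lambda^{-1}(J-1)\right].
\end{align}
The square bracket equals $(A/2)Ze^{i\theta}$, so the last line is
$\lambda A^2Z^2/4$. This proves Eq.~\eqref{eq:fact}.

\subsection{Resolvent estimate}
Let $|\zeta|\le1$, $|\lambda|\le1/n_*$, and $q=|\lambda|A(A+6)/4$. Then
$q\le1/2$ and $s\le q/3\le1/6$. The logarithmic series gives
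\begin{equation}
\|\log J\|\le\frac{s}{1-s},\qquad
\|Y\|\le\frac{|\lambda|A^2/8+s}{1-s},
\end{equation}
and hence
\begin{equation}
2\|Y\|+\|\log J\|\le\frac{q}{1-s}\le\frac{6q}{5}\le\frac35 .
\end{equation}
Since $e^y-1\le5y/3$ for $0\le y\le3/5$, we obtain
\begin{equation}
\|W\|\le\|M\|\big(e^{6q/5}-1\big)\le2q\|M\|\le\delta/2 .
\end{equation}
For $\zeta\in\Gamma$, self-adjointness gives
$\|(K_0-\zeta)^{-1}\|\le1/\delta$. The middle factor in Eq.~\eqref{eq:fact} is
then inverted by a Neumann series. Thus $(K(\lambda)-\zeta)^{-1}$ exists, is
analytic in $\lambda$, and has norm at most $2e^{3/5}/\delta<4/\delta$. The
projector
\begin{equation}
P(\lambda)=-\frac1{2\pi i}\oint_\Gamma d\zeta\,(K(\lambda)-\zeta)^{-1}
\end{equation}
is therefore analytic with norm at most $4R/\delta$, and its rank is constant
by continuity. This proves Result~2. Inserting $\zeta^j$ in the integral shows
that $\Tr(K^jP)$ is analytic too, and these traces determine the characteristic
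polynomial of the enclosed levels.

\subsection{Remainder and choice of contour}
For $n_0>\|M\|+g^2$, the unit disk lies in the region covered by
Result~1(ii). The quantum quantities are then the values at $\lambda=1/n_0$ of
the analytic functions in Table~\ref{tab}.

For $m=1$ and $R=\delta=G/2$, we have $|\varepsilon(\lambda)-\eF|\le G/2$. The
trace norm obeys $\|P\|_1=\|P\|\le4$, so that $\sum_k\|P_{kk}\|_1\le4$. This
bounds $\rho$ and the photon distribution by $4$, and the purity by $16$.
Equation~\eqref{eq:KJ} also gives
\begin{equation}
\kk P=J^{-1}\left(\varepsilon-M-AZ\cos\theta-\lambda A^2Z^2/4\right)P .
\end{equation}
Hence $\Tr(\kk P)$ is analytic, with modulus at most
$(24/5)(\|M\|+A+3/2)$. Both this trace and $\varepsilon-\Tr(\kk P)$ are thus
bounded by $5(\|M\|+A+2)$. Cauchy's estimate on $|\lambda|=1/n_*$ now gives
$|X^{(j)}|\le C_Xn_*^j$ for $j\ge1$. Summing the tail yields
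Eq.~\eqref{eq:remainder}.

Finally, each of the intervals $[-1,-1/2]$ and $[1/2,1]$ contains at most $d$
quasienergies. Each therefore has an interior point at distance at least
$1/(4d+4)$ from all quasienergies. The circle with these two points as a
diameter is the contour used after Eq.~\eqref{eq:gcond}.

\clearpage
\onecolumngrid
\setcounter{section}{0}
\setcounter{equation}{0}
\makeatletter
\@removefromreset{equation}{section}
\makeatother
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bfseries Supplemental Material}
\end{center}

\section{Quantization condition for a qubit}
\label{sm:qubit}

Let $\mu=g^2$, $t=\mu/w$, and $J=1+tZ$. In $i\partial_\theta\chi=h_E\chi$ we
substitute $\chi=N\xi$, with $N=e^{-wZ}J^E$. This matrix is single-valued for
$|w|>\mu$, so the substitution only conjugates the propagator. Using
$i\partial_\theta=-w\partial_w$, we find
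$i\partial_\theta\xi=N^{-1}J^{-1}MN\xi$. For $Z=\sigma_z$ and
$M=(\Delta_x\sigma_x+\Delta_z\sigma_z)/2$, the generator is
\begin{equation}
N^{-1}J^{-1}MN=\frac{\Delta_z}{2}\,\frac{\sigma_z-t}{1-t^2}
+\frac{\Delta_x}{2}\,\frac{e^{S}\sigma_++e^{-S}\sigma_-}{\sqrt{1-t^2}},
\qquad
S=2w-\frac{2x}{\mu}\operatorname{artanh}\frac{\mu}{w},
\end{equation}
where $x=\mu(E+1/2)$. The scalar term proportional to $t/(1-t^2)$ contains only
negative powers of $w$. It integrates to zero over a period and can be removed.
The remaining generator is traceless. Hence $\det U_E=1$, and
Eq.~\eqref{eq:det} becomes $\cos2\pi E=\frac12\tr U_E$.

We now regard $x$ and $\mu$ as independent complex variables. The remaining
generator is analytic in $(x,\mu,w)$ for $|w|>|\mu|$, and it is even in $\mu$.
The trace of its propagator does not depend on $r>|\mu|$. Since $r$ can be
arbitrarily large, half this trace is an entire function $F(x,\mu^2)$. At
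$\mu=0$ and $r=\sqrt x=A/2$, we have $S=2iA\sin\theta$. The generator is then
the rotating-frame Hamiltonian $e^{iAZ\sin\theta}Me^{-iAZ\sin\theta}$, whose
quasienergies are $\pm\eF$ modulo one. This proves Eq.~\eqref{eq:F}.

\section{A case with finite radius of convergence}
\label{sm:radius}

Take $M=\sigma_x/2$ and $Z=\sigma_z$. At $A=0$, the operator $K=\kk+M$ has the
isolated double eigenvalue $1/2$. Its eigenvectors are $|+\rangle$ and
$e^{i\theta}|-\rangle$, where $\sigma_x|\pm\rangle=\pm|\pm\rangle$. The
$A$-dependent terms are relatively bounded with respect to $\kk$, uniformly for
$|\lambda|\le2$. For small $A$, the two perturbed eigenvalues are therefore
those of an analytic matrix
\begin{equation}
\frac12+\frac A2\begin{pmatrix}0&1+\lambda\\1&0\end{pmatrix}+O(A^2).
\end{equation}
Its discriminant is $A^2[1+\lambda+O(A)]$. By Rouch\'e's theorem, it has
exactly one zero in $|\lambda|<2$, which is simple and lies at
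$\lambda=-1+O(A)$. This zero is a square-root branch point, so the radius of
convergence is $1+O(A)$. For the lower level, $G=A+O(A^2)$ and $\|M\|=1/2$.
Equation~\eqref{eq:nstar} then guarantees the radius $1/n_*=1/6+O(A)$.

\section{Analyticity at quasienergy crossings}
\label{sm:cross}

Let $\eF$ be a quasienergy of multiplicity $m$. By Eq.~\eqref{eq:fact}, the
resolvent of $K(\lambda)$ is analytic for small $\lambda$ on a small circle
around $\eF$. We use the following standard facts
\cite[Secs.~II.1 and VII.1.3]{Kato}. The enclosed part of $K(\lambda)$ is
similar to an analytic $m\times m$ matrix. In a punctured disk around
$\lambda=0$, the number of its distinct eigenvalues is constant. Each of them
is a convergent series
\begin{equation}
\varepsilon(\lambda)=\sum_{j\ge0}c_j\lambda^{j/p}
\label{eq:puiseux}
\end{equation}
for some integer $p\ge1$, and every determination of $\lambda^{1/p}$ gives an
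eigenvalue. If an eigenvalue is single-valued, so is its projector, which then
has at most a pole at $\lambda=0$. We adapt Rellich's argument for Hermitian
families, which excludes fractional powers by using the reality of the
eigenvalues for both signs of $\lambda$.

For $\lambda=1/N$ with a large integer $N$, the enclosed eigenvalues are real
by Result~1. For $\lambda=-1/N$, we use the reflection
$(\mathcal Ru)_k=(-1)^ku_{-k}$. With $r=A/2$, Eq.~\eqref{eq:K} shows that
$K'=-\mathcal RK(-1/N)^\dagger\mathcal R$ has the blocks
\begin{equation}
K'_{kk}=k-M+\frac{r^2}{N}Z^2,\qquad K'_{k,k-1}=rZ,\qquad
K'_{k,k+1}=\frac rN(N+k)Z .
\end{equation}
This is Eq.~\eqref{eq:Kblocks} with matter Hamiltonian $-M$, coupling
$\mu=r^2/N$, and $n_0=N-1$. For large $N$ we have $r>\mu$, and
Appendix~\ref{app:exact} shows that the eigenvalues of $K'$ near $-\eF$ are
real. Those of $K(-1/N)$ near $\eF$ are therefore real as well.

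A convergent power series that vanishes on a sequence of nonzero points tending
to zero vanishes identically. We apply this to the imaginary part of
Eq.~\eqref{eq:puiseux} along $\lambda=\pm1/N$, viewed as a series in
$|\lambda|^{1/p}$. It follows that both $c_j$ and $c_je^{i\pi j/p}$ are real.
Hence $c_j=0$ unless $p$ divides $j$, and $\varepsilon(\lambda)$ is analytic.

Let $P(\lambda)$ now be the projector of this single branch. At $\lambda=1/N$,
Eq.~\eqref{eq:blocks} gives $\|P_{kl}\|\le t_k/t_l$, which tends to one for
fixed $k$ and $l$. No block of $P(\lambda)$ can therefore have a pole. All
coefficients of negative powers vanish, and $P(\lambda)$ is analytic. This
proves Result~3.

Moreover, $(K-\varepsilon)P$ vanishes at $\lambda=1/N$ by Result~1(ii), and
hence identically. Let $Q$ be the projector of $K_0$ at $\eF$. Differentiating
at $\lambda=0$ and multiplying by $Q$ gives
$QVP(0)=\varepsilon^{(1)}P(0)$. The limiting states thus diagonalize $QVQ$.

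\section{First-order corrections}
\label{sm:first}

\subsection{Arbitrary matter system}
We have $e^{-i\theta}\kk=\frac12\{e^{-i\theta},\kk\}+\frac12e^{-i\theta}$ and
$[K_0,\kk^2+\kk]=-iAZ(\{\sin\theta,\kk\}+\sin\theta)$. Therefore
\begin{equation}
V=\frac A4\left(\{Z\cos\theta,\kk\}+Z\cos\theta+AZ^2\right)
+\frac14[K_0,\kk^2+\kk].
\end{equation}
Floquet modes are smooth. Between two modes of quasienergy $\eF$, the
commutator has zero matrix element, and $\kk$ may be replaced by $\eF-h$ in the
anticommutator. Using
\begin{equation}
\{Z\cos\theta,\eF-h\}=2\eF Z\cos\theta-\{Z,M\}\cos\theta-2AZ^2\cos^2\theta,
\end{equation}
we arrive at Eq.~\eqref{eq:v}.

\subsection{Qubit}
Let $Z=\sigma_z$ and $M=\mathbf m\cdot\boldsymbol\sigma$, and let $\eF$ be
simple. Both $\{Z,M\}=2m_z$ and $Z^2=1$ are scalars. The norm of $\Phi(\theta)$
is independent of $\theta$, so these terms of $v$ average to zero. With
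$\partial_A\eF=\langle Z\cos\theta\rangle$, this gives Eq.~\eqref{eq:e1}.

The eigenvalue $\varepsilon$ is jointly analytic in $\lambda$, $A$, and
$\mathbf m$, and $\partial\varepsilon=\Tr(P\,\partial K)$ for any of these
parameters. Let $\mathcal D=\mathbf m\cdot\partial_{\mathbf m}+A\partial_A$, at
fixed $\lambda$. Equation~\eqref{eq:K} gives
$\mathcal DK=K-\kk+\lambda A^2/4$, so
\begin{equation}
\overline E=\mathcal D\varepsilon-\lambda A^2/4 .
\end{equation}
At zeroth order, this is $\overline H=\mathcal D\eF$. Since $\mathcal D$
commutes with $A\partial_A$, applying it to Eq.~\eqref{eq:e1} yields
Eq.~\eqref{eq:E1}.

Similarly, the Bloch vector of $\rho$ is
$\mathbf b=\partial_{\mathbf m}\varepsilon$. Differentiating
Eq.~\eqref{eq:e1} gives
\begin{equation}
\mathbf b^{(1)}=\frac A4\left[(2\eF+1)\,\partial_A\mathbf b^{(0)}
+2\,\mathbf b^{(0)}\partial_A\eF\right].
\end{equation}
Equation~\eqref{eq:purity} follows from $\tr\rho^2=(1+\mathbf b^2)/2$.

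\section{Reduced state in the Coulomb gauge}
\label{sm:gauge}

Consider a simple quasienergy under the assumptions of
Eq.~\eqref{eq:remainder}, and let $\varphi$ be the normalized dipole-gauge
eigenstate. Write $Z=\sum_iz_iQ_i$ in terms of its eigenprojectors, and let
$D_y=e^{gy(a^\dagger-a)}$. For any matter operator $O$, the Coulomb-gauge
reduced state satisfies
\begin{equation}
\tr(O\rho_{\rm C})=\langle\varphi|U_{\rm g}^\dagger OU_{\rm g}|\varphi\rangle
=\sum_{i,j}\langle\varphi|Q_iOQ_jD_{z_j-z_i}|\varphi\rangle .
\end{equation}
Set $r=A/2$ and $\mu=\lambda r^2$. Normal ordering of $D_y$ and
Eq.~\eqref{eq:Tw} give $TD_y=\mathcal S_yT$, where
\begin{equation}
(\mathcal S_yu)(w)=\exp\left[-\frac{\mu y^2}{2}+yw
+\frac1\lambda\log\Big(1-\frac{\mu y}{w}\Big)\right]u(w-\mu y).
\end{equation}
Write $P=|u\rangle\langle\tilde u|$ with $u=T\varphi$. The relation $PT=T\Pi$
implies $\langle\tilde u|T\psi\rangle=\langle\varphi|\psi\rangle$ for every
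state $\psi$. Hence
\begin{equation}
\tr(O\rho_{\rm C})=\sum_{i,j}
\langle\tilde u|Q_iOQ_j\,\mathcal S_{z_j-z_i}u\rangle ,
\label{eq:rhoC}
\end{equation}
and this expression does not depend on how $P$ is factorized.

It remains to show that the right-hand side is analytic for
$|\lambda|<1/n_*$. Since $P(\lambda)$ is analytic and of rank one, its factors
can locally be chosen analytic. The formula for $\kk P$ in
Appendix~\ref{app:conv} shows that $u$ is analytic with values in $H^1$, so its
value at $w=r$ is analytic too. In this disk $|\mu|\le r/6$, and the equation
$Ku=\varepsilon u$ is regular for $|w|>r/6$. Thus $u$ is jointly analytic in
$\lambda$ and $w$ in that region. For $|y|\le2$ and $|w|=r$, we have
$|\mu y/w|\le1/3$ and $|w-\mu y|\ge2r/3$. Every factor in $\mathcal S_yu$ is
therefore analytic, including at $\lambda=0$.

The Taylor series of Eq.~\eqref{eq:rhoC} consequently converges for $n_0>n_*$.
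At $\lambda=0$, the operator $\mathcal S_y$ is multiplication by
$e^{y(w-r^2/w)}=e^{iAy\sin\theta}$. The zeroth-order term is then the
expectation value of $O$ in the mode $e^{iAZ\sin\theta}\Phi$, as stated in the
main text.

\end{document}
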